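# The number of k-SAT functions: a proof of the Bollobás–Brightwell conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2003 Bollobás and Brightwell conjectured that there are $2^{(1+o(1))\binom nk}$ $k$-SAT functions of $n$ variables whenever $2\le k\le(1/2-c)n$. Balogh, Dong, Lidický, Mani and Zhao settled the case of fixed $k$. We prove the full conjecture, in the larger range $n/2-k\gg\sqrt n$. For $k\sim\alpha n$ with $0<\alpha<1/2$, we also find the asymptotics of the logarithm of the number of minimal $k$-SAT formulae, which is larger by a factor of order $\log n$. Finally, we show that almost no $k$-SAT function is unate when $0.228\le\alpha\le1/2$.

## 1. Introduction

A *$k$-SAT formula* is a disjunction of clauses, each a conjunction of $k$ literals on distinct variables. The Boolean function it defines is a *$k$-SAT function*. A formula is *minimal* if every clause has a *witness*: an assignment satisfying that clause and no other. A $k$-SAT function is *unate* if it has a $k$-SAT formula in which no variable occurs with both signs.

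Let $G(n,k)$ be the number of $k$-SAT functions of $n$ variables, and let $I(n,k)\ge G(n,k)$ be the number of minimal formulae. Geometrically, $G(n,k)$ counts the subsets of $\{0,1\}^n$ that are unions of subcubes of codimension $k$. Monotone formulae show that $\log_2G(n,k)\ge\binom nk$.

### Previous results

Bollobás, Brightwell and Leader [4] proved that $\log_2G(n,k)\le\sqrt{\pi(k+1)}\binom nk$ for $k\le n/2$. For fixed $k\ge2$ they conjectured that almost all $k$-SAT functions are unate. Allen [1] proved this for $k=2$, and Ilinca and Kahn [7] for $k=3$. Balogh, Dong, Lidický, Mani and Zhao [2] proved it in general, in the form

$$G(n,k)\sim I(n,k)\sim2^{\,n+\binom nk}\qquad(k\ge2\text{ fixed}).\tag{1}$$

Bollobás and Brightwell [3] proved bounds for $k\ge n/2$. They conjectured that $\log_2G(n,k)\sim\binom nk$ throughout the range $k\le(1/2-c)n$. The authors of [2] restate this conjecture, and remark that the container bounds they use make it difficult to treat $k$ growing faster than $\log n$, "let alone linear in $n$". They ask for the number of functions, the number of minimal formulae, and the threshold for unateness when $k$ grows.

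The corresponding extremal problem is better understood. Put

$$M=M(n,k)=\frac{\binom nk}{\mathbb P(\mathrm{Bin}(n,1/2)\ge k)}.$$

Meshulam [11] proved that a minimal formula has at most $M$ clauses. Ellis [6] proved that, for all $n$ and $k$, some minimal formula has at least $M/e$ clauses.

### New results

**Theorem 1.** *If $k=k(n)\ge2$ and $(n/2-k)/\sqrt n\to\infty$, then*

$$G(n,k)=2^{(1+o(1))\binom nk}.$$

The case of bounded $k$ follows from (1). For unbounded $k$ we use the following uniform estimate, whose proof is independent of [2]. Write $a_+=\max(a,0)$.

**Theorem 2.** *There is an absolute constant $K$ such that, for all $1\le k\le n$,*

$$\frac Me\le\log_2G(n,k)\le\Big(1+Kk^{-1/7}+K\big(\tfrac kn-\tfrac12\big)_+^{1/4}\Big)M.$$

Thus $\log_2G(n,k)=\Theta(M)$ for all $n$ and $k$. The lower bound is immediate from Ellis's theorem, since distinct subformulae of a minimal formula define distinct functions. The new content is the upper bound.

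The upper bound is also sharp just above $n/2$. For $k>n/2$, the $2\binom nk$ clauses that are entirely positive or entirely negative form a minimal formula. Hence

$$\log_2G(n,k)=(2+o(1))\binom nk\qquad\text{for }n/2<k\le n/2+o(\sqrt n).$$

The proofs in [2, 7] count functions by counting minimal formulae. Our next result shows that this cannot give Theorem 1 for linear $k$.

**Theorem 3.** *Let $k/n\to\alpha\in(0,1/2)$. Put $\rho=\alpha/(1-\alpha)$ and $\kappa=\max\{i\rho^i:i=1,2,\dots\}$. Then*

$$\log_2I(n,k)=(\kappa+o(1))\binom nk\log_2n.$$

Typical unateness also fails inside the range of Theorem 1. Let $H_2$ be the binary entropy function, and let $\alpha_0=0.227\ldots$ be the root of $H_2(\alpha)=1-\alpha$ in $(0,1/2)$.

**Proposition 4.** *If $k/n\to\alpha\in(\alpha_0,1/2]$, then the proportion of $k$-SAT functions that are unate tends to $0$.*

### Method

Shearer's inequality reduces Theorem 2 to the case $n\approx2k$. There we cover a function greedily by subcubes, as long as some subcube covers many new points. This is a container argument in the spirit of Kleitman and Winston [8]. It needs two new ingredients.

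1. A robust form of Meshulam's bound (Lemma 7) shows that at most $(1+o(1))M$ points remain undetermined.
2. Given one new point from each chosen subcube, the subcubes can be specified with far fewer than $n$ bits each (Lemma 9). This makes the cost of recording the greedy choices negligible.

## 2. Preliminaries

Write $\Omega=\{0,1\}^n$ and $d=n-k$. We identify a function with the set on which it equals 1. A *block* is a $d$-dimensional subcube of $\Omega$. It has $k$ fixed and $d$ free coordinates. Thus clauses are blocks, and $k$-SAT functions are unions of blocks. The case $d=0$ of Theorem 2 is trivial, so we assume $d\ge1$. Two points are *neighbours* if they differ in exactly one coordinate.

We use two standard results.

**Shearer's inequality** [5]. Let $Y=(Y_i)$ be a finite random vector, and let $\mathcal T$ be a family of index sets covering each index at least $r$ times. Then the entropies satisfy $rH(Y)\le\sum_{T\in\mathcal T}H((Y_i)_{i\in T})$.

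**The Kruskal–Katona theorem** [9]. For a family $\mathcal D$ of $d$-sets and $j\le d$, let $\partial_j\mathcal D$ be the family of $j$-sets contained in members of $\mathcal D$. For given $|\mathcal D|$, the size of $\partial_j\mathcal D$ is minimised by an initial segment of the colexicographic order. In Lovász's form [10]: if $|\mathcal D|=\binom yd$ for a real $y\ge d$, then $|\partial_j\mathcal D|\ge\binom yj$.

The following monotonicity goes back to [4].

**Lemma 5.** *If $k\le t\le n$, then $\log_2G(n,k)/\binom nk\le\log_2G(t,k)/\binom tk$.*

*Proof.* Let $f$ be a uniformly random $k$-SAT function. For a $k$-set $S$, let $Y_S$ be the set of blocks contained in $f$ whose set of fixed coordinates is $S$. The vector $(Y_S)$ determines $f$.

For a $t$-set $T$, let $f_T$ be the union of all blocks in all $Y_S$ with $S\subseteq T$. This is a $k$-SAT function of the variables in $T$. It determines $(Y_S)_{S\subseteq T}$, because a block with fixed coordinates in $T$ lies in $f$ exactly when it lies in $f_T$. Shearer's inequality gives

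$$\binom{n-k}{t-k}\log_2G(n,k)\le\binom nt\log_2G(t,k),$$

which is the claim. ∎

### A random experiment

The following experiment is a random-permutation version of Ellis's proof [6] of Meshulam's bound.

Choose a point $z\in\Omega$ and a permutation $\pi$ of $[n]$, uniformly and independently. Call $\pi(i)$ the *rank* of coordinate $i$. For $x\in\Omega$ put

$$h(x)=\max\{\pi(i):x_i\ne z_i\},\qquad h(z)=0.$$

For a block $C$, let $A_C$ be the set of coordinates ranked below all the fixed coordinates of $C$, and let $J_C=|A_C|$. For $x\in C$, let $E(x,C)$ be the event that $h(x)\le J_C$. Equivalently, $x$ and $z$ agree outside $A_C$. The definitions give the following observation.

> **(★)** If $E(x,C)$ holds and $h(y)\le h(x)$, then $x$ and $y$ differ only on $A_C$. In particular, $y\in C$.

For $0\le j\le d$ we have

$$\mathbb P\big(E(x,C),\,J_C=j\big)=\binom nk^{-1}\binom{n-j-1}{k-1}2^{-(n-j)}.\tag{2}$$

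Now $\binom{t-1}{k-1}2^{-t}$ is the probability that the $k$th head in a sequence of fair coin tosses occurs at time $t$. Summing (2) over $j$ therefore gives

$$\mathbb P(E(x,C))=1/M.\tag{3}$$

We write $\mathbb P^*$ and $\mathbb E^*$ for probability and expectation conditional on $E(x,C)$. The conditional law of $(\pi,z\oplus x)$ is invariant under permutations of the free coordinates of $C$. In particular, given its size, $A_C$ is a uniformly random set of free coordinates. Put

$$\eta=\frac{(n-2k)_+^2+4d}{d^2}.$$

**Lemma 6.** $\mathbb E^*J_C^2\le\eta d^2$.

*Proof.* Write $J=J_C$ and $p_j=\mathbb P^*(J=j)$. By (2),

$$(n-j-1)p_{j+1}=2(d-j)p_j\qquad(0\le j\le d).$$

Multiplying by $j+1$ and summing gives $\mathbb E^*[J(n-J)]=2\,\mathbb E^*[(J+1)(d-J)]$. Hence

$$\mathbb E^*J^2=(n-2k-2)\,\mathbb E^*J+2d\le\tfrac12(n-2k)_+^2+\tfrac12\mathbb E^*J^2+2d,$$

and the lemma follows. ∎

## 3. A robust form of Meshulam's bound

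For real $L\ge1$, call $U\subseteq\Omega$ *$L$-thin* if every $x\in U$ lies in a block $C$ with $|C\cap U|\le L$.

If $C\cap U=\{x\}$ and $E(x,C)$ holds, then by (★) the point $x$ is the unique minimiser of $h$ on $U$. So (3) shows that a 1-thin set has at most $M$ points. This is Meshulam's bound. We show that it remains asymptotically valid whenever $L\eta=o(1)$.

**Lemma 7.** *Every $L$-thin set $U$ satisfies*

$$\big(1-L\eta-\sqrt{2L\eta}\,\big)|U|\le M.$$

*Proof.* Call a block $C$ *light* if $|C\cap U|\le L$. For $x\in U$, let $\delta(x)$ be the minimum, over light blocks $C\ni x$, of the number of neighbours of $x$ in $C\cap U$. Let $C_x$ be a block attaining this minimum.

In the random experiment, choose a *winner* in $U$ as follows. Take the points minimising $h$. Among these, take those maximising $\delta$. Break any remaining tie lexicographically.

Fix $x\in U$, write $C=C_x$, and condition on $E(x,C)$. By (★), the winner lies in $C\cap U$ and differs from $x$ only on $A_C$. We divide the points $y\ne x$ of $C\cap U$ into three classes.

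*(a) Points at distance at least 2 from $x$.* If such a $y$ wins, then two specified free coordinates lie in $A_C$. This has probability

$$\frac{\mathbb E^*[J_C(J_C-1)]}{d(d-1)}\le\frac{\mathbb E^*J_C^2}{d^2}\le\eta.$$

*(b) Neighbours with $\delta(y)<\delta(x)$.* If such a $y$ wins, the tie-breaking rule forces $h(y)<h(x)$. The coordinate of rank $h(x)$ must then be the one in which $x$ and $y$ differ. By symmetry among the free coordinates, this has probability at most $1/d\le\eta$.

*(c) Neighbours with $\delta(y)\ge\delta(x)$.* Each such $y$ wins with probability at most $\mathbb E^*J_C/d\le\sqrt\eta$.

Let $u$ be the number of points in class (c), so $u\le\delta(x)$. If $y$ is one of them, then $C$ is a light block containing $y$. So $y$ has at least $\delta(y)-1\ge u-1$ neighbours in $C\cap U$ other than $x$. These lie at distance 2 from $x$, and a point at distance 2 from $x$ is adjacent to exactly two neighbours of $x$. Therefore

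$$L\ge|C\cap U|\ge u+\frac{u(u-1)}2\ge\frac{u^2}2.$$

Classes (a) and (b) together contain at most $L$ points, and class (c) contains at most $\sqrt{2L}$. By (3),

$$\mathbb P(x\text{ wins})\ge\big(1-L\eta-\sqrt{2L\eta}\,\big)/M.$$

Summing over $x\in U$ proves the lemma. ∎

**Corollary 8.** *Let $U$ be $L$-thin. Then $|U|\le4LM$. If $\eta\le1/32$, then also $|U|\le4(1+64L\eta)M$.*

*Proof.* For each $x\in U$ fix a light block $C_x\ni x$. Sample the points of $U$ independently with probability $p$.

For the first bound take $p=1/(2L)$. Retain a sampled point $x$ if $C_x$ contains no other sampled point. The retained set is 1-thin and has expected size at least $p|U|/2$. So $p|U|/2\le M$.

For the second take $p=1/(1+64L\eta)$. Retain a sampled point $x$ if $C_x$ contains at most $2pL$ other sampled points. By Markov's inequality, the retained set has expected size at least $p|U|/2$. It is $(1+2pL)$-thin, and $(1+2pL)\eta\le1/16$. By Lemma 7 it has at most $2M$ points. So $p|U|/2\le2M$. ∎

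For $X\subseteq\Omega$ define

$$U(X,L)=\{x\notin X:\ \text{some block }C\ni x\text{ has }|C\setminus X|\le L\}.$$

This set is $L$-thin, because it is disjoint from $X$.

## 4. Counting functions when k is close to n/2

Put

$$\theta=\max\Big\{\frac kn-\frac12,\ \sqrt{\frac{\ln n}n}\Big\},\qquad\ell=\ln(1/\theta).$$

Throughout this section we assume that

$$k\ge n/2-\sqrt{n\ln n}\qquad\text{and}\qquad\theta\le\theta_0,\tag{4}$$

where $\theta_0$ is a sufficiently small absolute constant. In particular, $n$ is large and $d\ge n/3$. All implied constants are absolute.

We need the estimates

$$2^n/M\le\theta^{-6}\le n^3,\qquad 4/n\le\eta=O(\ell/n)=O(\theta^2).\tag{5}$$

For any $k>n/2$, comparison with a geometric series gives

$$\frac{2^n}M=\sum_{i\ge k}\binom ni\Big/\binom nk\le\frac1{1-d/k}\le\Big(\frac kn-\frac12\Big)^{-1}.\tag{6}$$

This proves the first estimate in (5) when $\theta=k/n-1/2$. Otherwise $|k-n/2|\le\sqrt{n\ln n}$, and Stirling's formula gives $2^n/M\le2^n/\binom nk=O(n^{5/2})$. For large $n$ this is at most $(n/\ln n)^3=\theta^{-6}$.

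For the second estimate, note that $\eta=4/d$ if $k\ge n/2$. If $k<n/2$, then $\eta=O((\ln n)/n)$ and $\ell\ge(\ln n)/3$. In both cases $\ell\le\ln n\le\theta^2n$.

**Lemma 9.** *Assume (4). Let $m$ be an integer with $2^{n+1}/n^4\le m\le2^n$, and let $x_1,\dots,x_s$ be distinct points with $s\le m$. The number of sequences of blocks $C_1,\dots,C_s$ such that*

$$x_a\in C_a\quad\text{and}\quad x_b\notin C_a\ \text{ for all }b>a\tag{7}$$

*is at most $\exp(O(m\theta n\ell))$.*

*Proof.* A block through $x_a$ is determined by its set of free coordinates. Let $\mathcal D_a$ be the family of these sets for the blocks $C_a$ satisfying (7). We must bound $\prod_a|\mathcal D_a|$, so we may assume that every $\mathcal D_a$ is nonempty. Write $|\mathcal D_a|=\binom{d+u_a}d$ with $u_a\ge0$ real.

Put $j=\lceil\theta n\rceil\le d$. Each member of $\partial_j\mathcal D_a$ gives a $j$-dimensional subcube that contains $x_a$ and no later point of the sequence. A subcube can have this property for at most one $a$. By the Kruskal–Katona theorem,

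$$\sum_{a=1}^s\binom{d+u_a}j\le\binom nj2^{n-j}.$$

Since $(y-j)^j\le j!\binom yj\le y^j$ for $y\ge j$, it follows that

$$\sum_{a=1}^s\Big(\frac{d+u_a-j}{n/2}\Big)^j\le2^n.$$

Set $w_a=\max\{1,\,2(d+u_a-j)/n\}$ for $a\le s$. For $s<a\le m$ set $u_a=0$ and $w_a=1$. Then $\sum_{a\le m}w_a^j\le2^{n+1}$, so by convexity

$$\frac1m\sum_{a\le m}w_a\le n^{4/j}\le e^{4\theta}\le1+8\theta.$$

Since $j+n/2-d\le3\theta n$, we have $u_a\le3\theta n+\frac n2(w_a-1)$ for every $a$. Thus the mean of $u_1,\dots,u_m$ is at most $7\theta n$.

The function $\varphi(u)=\ln\binom{d+u}d=\sum_{i=1}^d\ln(1+u/i)$ is increasing and concave, and

$$\varphi(u)\le\int_0^d\ln(1+u/t)\,dt\le u+u\ln(1+d/u).$$

Hence $\sum_a\ln|\mathcal D_a|\le m\,\varphi(7\theta n)=O(m\theta n\ell)$. ∎

**Proposition 10.** *Under (4), $\log_2G(n,k)\le\big(1+O(\theta^{1/3}\ell^2)\big)M$.*

*Proof.* Put

$$L=\theta^{2/3}/\eta,\qquad L_i=2^iL,\qquad R=\lceil7\log_2(1/\theta)\rceil.$$

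By (5), we have $\eta\le1/32$, $\ 9\le L\le n/4$ and $L_R\ge2^n/(\eta M)$.

*The algorithm.* Let $f$ be a $k$-SAT function. Start with $X=\emptyset$ and perform rounds $i=R,R-1,\dots,0$. In round $i$, examine the points $x\in\Omega$ in lexicographic order. If $x\notin X$ and there is a block $C$ with

$$x\in C\subseteq f\qquad\text{and}\qquad|C\setminus X|>L_i,$$

then *select* one such pair $(x,C)$ and replace $X$ by $X\cup C$.

Consider the end of round $i$, and let $x\in f\setminus X$. Since $f$ is a union of blocks, $x$ lies in a block $C\subseteq f$. As $x$ was not selected, $C$ had at most $L_i$ points outside $X$ when $x$ was examined, and $X$ has only grown since then. Therefore, at the end of round $i$,

$$X\subseteq f\subseteq X\cup U(X,L_i).\tag{8}$$

*Few pairs are selected.* Round $R$ selects at most $2^n/L_R\le\eta M$ pairs. At the start of a round $i<R$, (8) and Corollary 8 give $|f\setminus X|\le4(1+128L_i\eta)M$. Each selection in this round covers more than $L_i$ of these points. So the round selects at most $4M/L_i+512\eta M$ pairs. The total number of selected pairs is at most

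$$\frac{8M}L+512(R+1)\eta M\le\frac{9M}L,$$

because $512(R+1)\le\theta^{-2/3}$ for small $\theta_0$. Put $m=\lfloor9M/L\rfloor$. By (5), $2^{n+1}/n^4\le m\le2^n$.

*There are few final sets $X$.* Let $(x_1,C_1),\dots,(x_s,C_s)$ be the selected pairs, in order. First record the set of selected points, each labelled with its round. The number of possibilities is at most

$$\big(e(R+1)2^n/m\big)^m=\exp(O(m\ln n)).$$

This record determines the ordered sequence $x_1,\dots,x_s$, because each round is run in lexicographic order. Each $x_b$ was outside $X$ when it was selected, so the blocks satisfy (7). By Lemma 9, and since $\ln n\le\theta n$, the logarithm of the number of possible final sets $X$ is

$$O(m\theta n\ell)=O(M\theta^{1/3}\eta n\ell)=O(M\theta^{1/3}\ell^2).$$

*Each final set leaves few functions.* By (8), $f$ is determined by the final set $X$ together with a subset of $U(X,L)$. Since $L\eta=\theta^{2/3}$, Lemma 7 gives

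$$|U(X,L)|\le\big(1+O(\theta^{1/3})\big)M.$$

Multiplying the two counts proves the proposition. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Only the upper bound remains. Let $k_0$ be a large absolute constant.

If $k\le k_0$, Lemma 5 with $t=k$ gives $\log_2G(n,k)\le2^k\binom nk\le2^{k_0}M$. If $k/n-1/2>\theta_0$, then (6) gives $\log_2G(n,k)\le2^n\le M/\theta_0$. Both cases are covered by taking $K$ large.

Now assume $k>k_0$ and $k/n-1/2\le\theta_0$. Put $t=2k+\lceil\sqrt{k\ln k}\,\rceil\le3k$.

If $n\le t$, then (4) holds. Proposition 10 gives the result, since

$$\theta^{1/3}\ell^2=O(\theta^{3/10})=O\big(k^{-1/7}+(k/n-1/2)_+^{1/4}\big).$$

If $n>t$, apply Lemma 5 and the case just proved:

$$\frac{\log_2G(n,k)}{\binom nk}\le\frac{\log_2G(t,k)}{\binom tk}\le\frac{1+O(k^{-1/7})}{\mathbb P(\mathrm{Bin}(t,1/2)\ge k)}.$$

By Hoeffding's inequality, $\mathbb P(\mathrm{Bin}(t,1/2)<k)\le e^{-(t-2k)^2/(2t)}\le k^{-1/6}$. Since $\binom nk\le M$, the result follows. ∎

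*Proof of Theorem 1.* The hypothesis gives $M\sim\binom nk$. Every subsequence has a further subsequence along which either $k\to\infty$ or $k$ is constant. Then $\log_2G(n,k)/\binom nk\to1$. In the first case this follows from Theorem 2 and the bound $\log_2G(n,k)\ge\binom nk$. In the second it follows from (1). ∎

## 6. Minimal formulae

We now prove Theorem 3. Here $k/n\to\alpha\in(0,1/2)$, so $k/d\to\rho$ and $M\sim\binom nk$. Implied constants may depend on $\alpha$.

### The lower bound

Fix $i\ge1$. For each $(k-i)$-set $P$ of variables, choose one clause whose positive literals are those of $P$ and which has $i$ negative literals. The indicator vector of $P$ satisfies this clause and no other, so the resulting formula is minimal. Therefore

$$\log_2I(n,k)\ge\binom n{k-i}\log_2\binom{d+i}i=(i\rho^i+o(1))\binom nk\log_2n.$$

### The upper bound

Under $\mathbb P^*$, the variable $n-J_C$ is the time of the $k$th head, conditioned to be at most $n$. So $J_C/d\to1-\rho$ in probability. Also $\mathbb P^*(J_C-h(x)\ge s)\le2^{-s}$ for integers $s\ge0$. Hence there is an interval $\mathcal J$ of integers, all equal to $(1-\rho+o(1))d$, which contains both $J_C$ and $h(x)$ with $\mathbb P^*$-probability $1-o(1)$.

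For a 1-thin set $W$ and $w\in W$, let $b_w\ge1$ be the number of blocks $C$ with $C\cap W=\{w\}$. Let $B(m)$ be the maximum of $\prod_wb_w$ over 1-thin sets $W$ of size at most $m$.

**Lemma 11.** *We have $\log_nB(m)=O(m\ln(eM/m))$ for $1\le m\le M$. Moreover, $\log_nB(M)\le(\kappa+o(1))M$.*

*Proof.* Fix $W$. Let $\mathcal D_w$ be the family of sets of free coordinates of the $b_w$ blocks associated with $w$. Define $\mu_w$ so that $\mu_w/M$ is the probability that $E(w,C)$ holds for at least one of these blocks. By (★), these events are disjoint for different $w$. So $\sum_w\mu_w\le M$.

The event $E(w,C)$ says that the $h(w)$ coordinates of lowest rank are free in $C$. Since $h(w)$ is independent of $\pi$,

$$\mu_w=M\sum_{j\le d}\mathbb P(h(w)=j)\frac{|\partial_j\mathcal D_w|}{\binom nj}=\sum_{j\le d}\mathbb P^*(h(w)=j)\frac{|\partial_j\mathcal D_w|}{\binom dj}.$$

Consequently

$$\mu_w\ge(1-o(1))\min_{j\in\mathcal J}\frac{|\partial_j\mathcal D_w|}{\binom dj}.\tag{9}$$

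Put $\beta_w=\log_nb_w$, and write $b_w=\binom{d+u}d$ with $0\le u\le k\le d$. Then $\ln b_w\le u(1+\ln d)$, so $\beta_w\le2u$. Also

$$\binom{d+u}j\Big/\binom dj\ge(1+u/d)^j\ge2^{uj/d}.$$

By (9) and the Kruskal–Katona theorem,

$$\mu_w\ge\tfrac12e^{c\beta_w}\tag{10}$$

for some $c=c(\alpha)>0$. Jensen's inequality gives $\sum_w\beta_w\le c^{-1}|W|\ln(eM/|W|)$. The right side increases with $|W|$ on $(0,M]$, which proves the first assertion.

For the second, fix $0<\varepsilon<1$. It suffices to show that, for large $n$ and every $w$,

$$\beta_w\le\varepsilon+(\kappa+\varepsilon)\mu_w,\tag{11}$$

since we can then sum over the at most $M$ points of $W$. Inequality (11) is trivial if $\beta_w\le\varepsilon$. It follows from (10) if $\beta_w$ exceeds a suitable constant.

In the remaining case, $i=\lceil\beta_w-\varepsilon\rceil$ is a bounded positive integer, and $b_w>n^{i-1+\varepsilon}$. Put $s=\lfloor n^\varepsilon\rfloor$. Consider the $d$-subsets of $[d+i]$ that omit at least one of its $s$ largest elements. They form a colexicographic initial segment, of size at most $sn^{i-1}\le b_w$. Their shadow contains every $j$-subset of $[d+i]$ that omits one of those $s$ elements. So for $j\in\mathcal J$,

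$$|\partial_j\mathcal D_w|\ge\Big(1-\Big(\frac j{d+i}\Big)^s\Big)\binom{d+i}j=(1-o(1))\rho^{-i}\binom dj.$$

By (9), $\mu_w\ge(1-o(1))\rho^{-i}$. Since $\beta_w\le\varepsilon+i\le\varepsilon+\kappa\rho^{-i}$, inequality (11) follows. ∎

Put $\gamma=\rho/2$.

**Lemma 12.** *Let $\mathcal R$ be a family of blocks. For $C\in\mathcal R$, let $P_C$ be the set of points of $C$ lying in no other member of $\mathcal R$. For large $n$,*

$$\sum_{C\in\mathcal R}|P_C|^\gamma\le2M.$$

*Proof.* By (★), the events $F_C=\bigcup_{x\in P_C}E(x,C)$ are disjoint. Suppose $P_C\ne\emptyset$. Given $\pi$, the probability of $F_C$ is $2^{J_C-n}$ times the size of the projection of $P_C$ onto the free coordinates outside $A_C$.

Let $a_j$ be the average size of the projection of $P_C$ onto a set of $d-j$ free coordinates. Apply Shearer's inequality to a uniform point of $P_C$, and then the AM–GM inequality. This gives $a_j\ge|P_C|^{1-j/d}$. Since $1-j/d\ge\gamma$ for $j\in\mathcal J$,

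$$M\,\mathbb P(F_C)=\sum_j\mathbb P^*(J_C=j)\,a_j\ge\tfrac12|P_C|^\gamma.$$

Now sum over $C$. ∎

A *marked formula* is a minimal formula together with a chosen witness for each clause. For real $m>0$, let $T(m)$ be the number of marked formulae with at most $m$ clauses. Then $T(m)=1$ for $m<1$, and $I(n,k)\le T(M)$ by Meshulam's bound.

Let $1\le m\le M$ and $0<q\le1/4$, and put $L=(2M/(q^2m))^{1/\gamma}$. We claim that

$$T(m)\le T(2qm)\,\big(4eLM/m\big)^m\,B(m).\tag{12}$$

Take a marked formula $\mathcal F$ with at most $m$ clauses. Form $\mathcal R_0\subseteq\mathcal F$ by keeping each block independently with probability $q$. For $C\in\mathcal F$, let $\lambda_C$ be the number of points of $C$ lying in no member of $\mathcal R_0\setminus\{C\}$. This is independent of whether $C\in\mathcal R_0$. So Lemma 12 gives

$$q\sum_{C\in\mathcal F}\mathbb E\lambda_C^\gamma\le2M.$$

By Markov's inequality, the expected number of blocks with $\lambda_C>L$ is at most $qm$. Add these blocks to $\mathcal R_0$. For some outcome we obtain a subfamily $\mathcal R$ of size at most $2qm$ whose union $X$ satisfies $|C\setminus X|\le L$ for all $C\in\mathcal F\setminus\mathcal R$.

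There are at most $T(2qm)$ choices for $\mathcal R$ with its witnesses. The remaining witnesses form a 1-thin set $W\subseteq U(X,L)$. By Corollary 8, $|U(X,L)|\le4LM$, so there are at most $(4eLM/m)^m$ choices for $W$. Given $W$, there are at most $B(m)$ choices for the remaining blocks. This proves (12).

With $q=1/4$, inequality (12) and Lemma 11 give

$$\ln T(m)\le\ln T(m/2)+O\big(m\ln(eM/m)\ln n\big).$$

Iterating, we obtain $\ln T(m)=O(m\ln(eM/m)\ln n)$.

Finally apply (12) with $m=M$ and $q=1/\ln n$. The first two factors are now $\exp(O(M\ln\ln n))$. By Lemma 11,

$$\log_2I(n,k)\le(\kappa+o(1))M\log_2n.$$

This completes the proof of Theorem 3. ∎

## 7. Unateness

*Proof of Proposition 4.* Identify $\Omega$ with the power set of $[n]$. Let $\mathcal A$ be a family of $k$-sets, and let $\mathcal A^\uparrow$ be the family of all supersets of its members. Call a $(k-1)$-set $P$ *available* if $\mathcal A$ omits at most one of the $d+1$ $k$-sets containing $P$.

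For an available $P$, choose $u\notin P$ such that $P\cup\{v\}\in\mathcal A$ for all $v\notin P\cup\{u\}$. The block $\{x:P\subseteq x,\ u\notin x\}$ contains $P$ and lies in $\mathcal A^\uparrow\cup\{P\}$. Hence $\mathcal A^\uparrow\cup\mathcal P$ is a $k$-SAT function for every family $\mathcal P$ of available sets. Distinct pairs $(\mathcal A,\mathcal P)$ give distinct functions.

For uniformly random $\mathcal A$, the expected number of available sets is

$$\lambda=(d+2)2^{-d-1}\binom n{k-1}=2^{(H_2(\alpha)+\alpha-1+o(1))n}.$$

By Jensen's inequality, $G(n,k)\ge2^{\binom nk+\lambda}$. There are at most $2^{\binom nk+n}$ unate functions, and $\lambda-n\to\infty$ when $\alpha>\alpha_0$. ∎

We expect $\alpha_0n$ to be the true threshold for unateness, but we have not proved that unateness is typical below it. Two further questions are left open: the asymptotics of $\log_2I(n,k)$ when $k\to\infty$ with $k=o(n)$, and the leading constant of $\log_2G(n,k)$ when $|k-n/2|$ is of order $\sqrt n$.
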